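# Exact Adsorption Thresholds and Contact Statistics for a Self-Avoiding Polymer Chain on Rhombic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the self-avoiding walk with Nienhuis' integrable weights, grafted to a straight wall of triangles with apex angles $\alpha_j\in[\pi/3,2\pi/3]$, adsorbs exactly at the contact weights
$$y_j^*=\frac{\cos[3(\pi-\alpha_j)/16]}{\cos[3(\pi+\alpha_j)/16]}.$$
The sequence of angles is arbitrary: it may be constant, periodic, quasiperiodic or random. The two known honeycomb thresholds are the extreme constant cases, and $\alpha_j=\pi/2$ is the square lattice. Throughout the desorbed phase we show that the number of contacts is exactly geometric in the limit of long chains. For periodic walls, the honeycomb lattice included, we also find the exact dependence of the surface susceptibility amplitude on the contact weight.

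---

A polymer chain grafted to an attractive wall binds to it once the attraction passes a threshold [1]. For the self-avoiding walk (SAW) this threshold depends on the lattice, and it is rarely known exactly. Batchelor and Yung [2] obtained it for the honeycomb lattice by identifying one of two integrable boundary weights of the O($n$) model with the *special* transition. These weights belong to a family of square-lattice reflection matrices with a free spectral parameter [3]. Another member of the family gave a prediction for the rotated honeycomb lattice [4].

Both honeycomb values are now theorems [5,6], proved with the parafermionic observable of Duminil-Copin and Smirnov [7]. Glazman and Manolescu [8] extended the first to walks with Nienhuis' weights [9] on rhombic lattices whose layer next to the wall is still of honeycomb form. These proofs rest on the decay of the critical weight of bridges, which on the honeycomb lattice has since been made quantitative [10,11]. The whole family of boundary weights is known to be compatible with the observable [12,13].

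Two questions have, to our knowledge, remained open. The first is whether the special weight marks the adsorption transition for a general spectral parameter, and at walls where that parameter varies from site to site. The second concerns the desorbed phase, where the observable has given bounds on the dependence on the surface weight [5,8], but no exact amplitude.

Here we answer both. The boundary weights themselves are those of [3,12,13]. What is new is the proof that they are critical at every such wall, and the exact results below the threshold.

Fix any sequence $\alpha_j\in[\pi/3,2\pi/3]$, $j\in\mathbb Z$, and put $\gamma_j=(\pi-\alpha_j)/2\in[\pi/6,\pi/3]$. Along a horizontal wall place, side by side, isosceles triangles with unit legs and apex angles $\alpha_j$. We call their legs *ports*. Fill each notch between neighbours with a unit rhombus, fill the new notches likewise, and so on.

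The rhombi are labelled $(i,j)$ with $i<j$. The NE and SW sides of $(i,j)$ are parallel to the right leg of triangle $i$, and its NW and SE sides to the left leg of triangle $j$. It lies in row $j-i$ and column $i+j$, and its top angle is $(\alpha_i+\alpha_j)/2$. The triangles form row 0.

A walk is a self-avoiding curve which crosses sides perpendicularly at their midpoints. It consists of arcs, one for each passage through a tile. A rhombus has weight $u(\theta)$ for one arc round a corner of angle $\theta$, weight $w(\theta)$ for arcs round both such corners, and weight $v(\theta)=v(\pi-\theta)$ for a straight arc. With $\lambda=\pi/8$ and $\sigma=3/8$, these are [9,14]
$$
\{u,\;v,\;w\}=\frac{\sin(3\lambda-\sigma\theta)}{\sin(2\lambda+\sigma\theta)\sin(3\lambda+\sigma\theta)}\;\{\sin2\lambda,\;\sin\sigma\theta,\;\sin(2\lambda-\sigma\theta)\}.\tag{1}
$$
Empty tiles have weight 1. An arc joining the two legs of triangle $j$ is a *contact* and has weight $y_j$. The weight $W$ of a walk is the product over the tiles.

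On $[\pi/3,2\pi/3]$ the weights $u$ and $v$ are bounded below and $0\le w\le u^2$. Hence the weight of a walk is at most the product of the weights of any pieces into which it is cut. We use this constantly. Below, $c$ and $C$ denote positive constants independent of the sequence.

The ordinary and special boundary weights are
$$
y_j^{\rm o}=\frac{\sin\sigma\gamma_j}{\sin\sigma(\pi-\gamma_j)},\qquad
y_j^*=\frac{\cos\sigma\gamma_j}{\cos\sigma(\pi-\gamma_j)}.\tag{2}
$$
We set $y_j=t\,y_j^*$ and $q_j=\cos\sigma\gamma_j$. The surface susceptibility is
$$
\chi_j(x,t)=\sum_\omega W(\omega)\,x^{|\omega|},\tag{3}
$$
where the sum is over walks starting from either leg of triangle $j$, and $|\omega|$ is the number of arcs. A *return* is a walk from a port to a leg of a different triangle. As in [8], the adsorbed phase is the set of $t$ for which (3) diverges at some $x<1$. Our results are as follows.

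**(A)** *For every sequence of angles and every $j$, $\chi_j(x,t)$ is finite for all $x<1$ if and only if $t\le1$. The total weight of the returns from triangle $j$ is finite if and only if $t<1$.*

**(B)** *Fix an upper side of a rhombus in row $T$. Let $b_k$ be the weight at $t=1$ of the walks in rows $0,\dots,T$ which go from this side to the wall with $k$ contacts, with an extra factor $q_j$ for ending on triangle $j$. There is a function $\eta(T)\to0$, the same for all sequences, such that for large $T$*
$$
(1-C\eta(T))^k\le b_k/b_0\le1 .\tag{4}
$$
*Hence for $t<1$ the probability of $k$ contacts tends to $(1-t)t^k$ as $T\to\infty$, whatever the angles.*

**(C)** *If the angles have period $p$, put $\chi=\sum_{j=1}^pq_j\chi_j$. Then $\chi(1,0)=\infty$, and for $0\le t<1$*
$$
\lim_{x\uparrow1}\frac{\chi(x,t)}{\chi(x,0)}=\frac1{1-t}.\tag{5}
$$
*The number of contacts in the ensemble $\chi(x,t)$ has the same geometric limit.*

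For $\alpha_j=\pi/3$ each rhombus splits into two equilateral triangles, and the model is the honeycomb SAW with weight $x_c=1/\sqrt{2+\sqrt2}$ per vertex. Writing $y=x_c\kappa$, we recover from (A) the value $\kappa_c=1+\sqrt2$ of [2,5]. For $\alpha_j=2\pi/3$ we have the rotated honeycomb lattice, with $y=(x_c\kappa)^2$ and $\kappa_c=2.455\ldots$, as in [4,6]. For the square lattice the threshold is
$$y^*=\frac{\cos(3\pi/32)}{\cos(9\pi/32)}=1.5084\ldots$$

In the first case (5) gives, with the grafted vertex also weighted by $\kappa$ and $\kappa<\kappa_c$,
$$
\frac{\chi_{\rm hc}(x,\kappa)}{\chi_{\rm hc}(x,1)}\longrightarrow\frac{\sqrt2\,\kappa}{1+\sqrt2-\kappa}\qquad(x\uparrow1).\tag{6}
$$
This function appears in [5,8] as an upper bound on the weight of bridges. Here it is the exact amplitude.

The derivation begins with the observable. Let $\psi$ be the direction of a walk at its end, measured anticlockwise from the upward vertical and followed continuously from its initial value $\psi_0$. Consider walks from a fixed boundary side of a finite simply connected region.

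For each rhombus, the sum of $We^{i\sigma\psi}$ over walks which end on its sides pointing inwards equals the sum over those pointing outwards [14,15]. The proof groups walks which differ only inside that rhombus and by the reversal of a loop, and uses trigonometric identities for (1). It therefore holds for any contact weights and any angles in $(0,\pi)$. Summing over the tiles gives
$$
\sum_{\rm exits}We^{i\sigma\psi}+\sum_{\rm arrivals}W\,\big(e^{i\sigma\psi}-y_je^{i\sigma\psi'}\big)=e^{i\sigma\psi_0}.\tag{7}
$$
An exit is a walk ending on the boundary of the region. An arrival is a walk ending on a leg of an unvisited triangle $j$ of the region, and $\psi'$ is its direction after the contact there. If the walk starts at a port, the starting triangle is removed from the region.

Let $\psi_*$ be the direction an arrival would have on leaving through the base of the triangle. For a source on the wall, $\psi_*=-\pi$ to its right and $\psi_*=\pi$ to its left. For any other source, $\psi_*$ is the same along the whole wall. The bracket in (7) equals $e^{i\sigma\psi_*}K_j$, where
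$$K_j=e^{\pm i\sigma\gamma_j}-y_je^{\pm i\sigma(\pi-\gamma_j)}$$
and the sign depends on the leg. For both signs,
$$
K_j=\epsilon_j:=\frac{\sin\sigma\alpha_j}{\sin\sigma(\pi-\gamma_j)}\ \ \text{if }y_j=y_j^{\rm o},\qquad
{\rm Re}\,K_j=(1-t)q_j\ \ \text{if }y_j=ty_j^* .\tag{8}
$$

We need some bounds on walks without contacts. A *crossing* of $h$ rows of rhombi is a walk which stays in those rows and goes from one of their boundaries to the other. Apply (7) in a box of $h$ rows. Every exit has $|\psi|\le4\pi/3$, so $\cos\sigma\psi\ge0$, and a crossing has $\cos\sigma\psi\ge\cos\lambda$. Thus the crossings from a given side, upwards or downwards, have total weight at most $1/\cos\lambda$.

Now take a contact-free walk from a port whose highest row is $h$, and cut it at its last arc in that row [16]. That rhombus holds no other arc. Straightening the arc turns the first part into a crossing of $h$ rows. The rest is a downward walk which spans fewer than $h$ rows and never re-enters row $h$. Iterating, we obtain
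$$
\chi_j(x,0)\le2\prod_{h\ge1}(1+Cx^h)<\infty\qquad(x<1).\tag{9}
$$
For walks confined to rows $1,\dots,T$ the product has only $T$ factors, so it is finite at $x=1$ too.

The confined walks from an arbitrary side also have bounded total weight, at most $A_T$ say. To see this, follow a shortest path of rhombi from a port towards the first arc of the walk, and stop at the first rhombus that the walk visits. Either the side of entry is an end of the walk, or that rhombus holds a single arc, to each end of which the path can be joined. This produces one or two walks from a port, at a cost in weight and multiplicity depending only on $T$.

Cutting a confined walk at $r$ places, with repetitions allowed, now gives $\sum\binom{|\omega|+r}{r}W\le A_T^{r+1}$. Multiplying by $(2A_T)^{-r}$ and summing over $r$, we find
$$
\sum_{\rm confined}W\,x_1^{|\omega|}\le2A_T,\qquad x_1=\Big(1-\frac1{2A_T}\Big)^{-1}>1 .\tag{10}
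$$
In particular, walks in a strip with a given number of contacts have finite total weight. So (7) holds in an infinite strip, order by order in $t$, with no contribution from the distant ends.

The central estimate is the following. Let $\eta(m)$ be the supremum, over all sequences and ports, of the total weight of contact-free walks which either cross $m$ rows or return to a triangle at distance at least $m$. We claim that
$$
\eta(m)\to0\qquad(m\to\infty).\tag{11}
$$

To prove this, give the contacts the ordinary weights $y_j^{\rm o}$. We use finite regions $D$ standing on the wall, such as boxes and the triangles $D_N=\{-N\le i<j\le N\}$. A wall triangle belongs to $D$ if both its legs border rhombi of $D$. Call a boundary side *far* if it is neither on the wall line nor a leg of the starting triangle. In all our regions a walk from a port $e$ leaves through a far side with $|\psi|\le5\pi/6$. Put
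$$F_D(e)=\sum_{\text{far exits}}We^{i\sigma\psi}.$$
Then ${\rm Re}\,F_D(e)$ is comparable to the total weight of these exits.

By (8), each return enters the real part of (7) with coefficient $\epsilon_j\cos(3\pi/8)\ge c$, and no term is negative. So the returns and the far exits have bounded total weight. The one remaining term, from walks ending on the other leg of the starting triangle, is then bounded by (7) itself.

It follows that $F_D(e)$ tends to a limit $F(e)$ as $D$ exhausts the half-plane, whatever the shape of $D$, and that ${\rm Re}\,F_D(e)$ decreases to ${\rm Re}\,F(e)\ge0$. Define
$$f(j)=\epsilon_j\sum_{e}{\rm Re}\,F(e),$$
where the sum is over the two legs of triangle $j$. As a decreasing limit of continuous functions, $f(j)$ is upper semicontinuous in the sequence, for coordinatewise convergence. We show in four steps that $f$ vanishes.

The first step is the constant sequence, for which we adapt the triangle argument of [8]. Suppose that $F(e)\ne0$ at triangle 0. Its two legs give complex conjugate values, so we may take ${\rm Im}\,F(e)\le0$. For large odd $R$ use the region $\{-R\le i<j,\ i+j\le R\}$.

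Exits through its slanted left boundary have $\sin\sigma\psi\ge\sin(\pi/16)$. Let $U$ be their total weight, and $V$ the weight of the exits through its vertical right boundary. Then
$$U\sin(\pi/16)-V\le o(1),\qquad U+V\ge|F(e)|-o(1).$$
Hence $V$ is bounded below as $R\to\infty$.

The right boundary has $3R+1$ sides. Take two walks ending on the same one, reflect the second in column $R+1$, and join them by one arc in that column. The result is a return to triangle $R+1$, from which both walks can be recovered. By the Cauchy–Schwarz inequality these returns weigh at least $cV^2/(3R+1)$. The sum over $R$ diverges, although the returns have bounded weight. So $f=0$ for constant sequences.

The second step is an exchange rule:

*Interchanging $\alpha_j$ and $\alpha_{j+1}$ does not change $f(j)+f(j+1)$, nor any $f(i)$ with $i\ne j,j+1$.*

We prove it by sliding a rhombus through the lattice, as in [8], but with a reflection at the wall. Assume that $\gamma=\gamma_j<\gamma'=\gamma_{j+1}$, and put $\delta=\gamma'-\gamma$ and $\theta=\pi-\gamma-\gamma'$. The left boundary of $D_N$ has a re-entrant corner between the NW sides of $(-N,j)$ and $(-N,j+1)$. Glue into it a thin rhombus of angle $\delta$.

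The Yang–Baxter equation says that the two tilings of a hexagon by three rhombi give the same total weight to each pattern of connections between its outer sides. It holds for all angles in $(0,\pi)$ (Proposition 3.1 of [8]). Repeated use of it moves the thin rhombus down to the wall.

There it forms a symmetric pentagon together with triangles $j$ and $j+1$ and the rhombus $(j,j+1)$. We replace this tiling of the pentagon by its mirror image. Number the four upper sides $1,\dots,4$ from the left. All connection patterns are their own mirror images, except that $1$–$3$ is exchanged with $2$–$4$, and $1$–$2$ with $3$–$4$. The replacement therefore preserves all weights provided that
$$
\begin{aligned}
v(\delta)\,u(\theta)\,(1-yy')&=u(\delta)\,v(\theta)\,(y'-y),\\
u(\pi-\delta)\,[1-yy'w(\theta)]&=u(\pi-\theta)\,[y'-y\,w(\delta)],
\end{aligned}\tag{12}
$$
where $y$ and $y'$ are the two contact weights. These are the reflection equations, and $y^{\rm o}$ solves them [3]. They can be checked directly from (1) and the proportion
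$$
\begin{aligned}
&(1-yy'):(y'-y):(1+yy'):(y+y')\\
&\quad=\sin3\lambda\sin\sigma\theta:\sin3\lambda\sin\sigma\delta:(\cos\sigma\delta-\cos3\lambda\cos\sigma\theta):(\cos\sigma\theta-\cos3\lambda\cos\sigma\delta).
\end{aligned}
$$

The thin rhombus now slides out to the right boundary. We arrive at $D_N$ for the interchanged sequence, with a thin rhombus glued on its right. The far boundary is the same curve as before.

All partition functions between far sides, and from far sides to triangles other than $j$ and $j+1$, are unchanged by these moves. Apply (7) with the source at a far side $z$. Every other term is unchanged, so by (8) the weight of the walks from $z$ to triangles $j$ and $j+1$, counted with the factors $\epsilon_j$ and $\epsilon_{j+1}$, is unchanged too. Reverse these walks, multiply by their exit phase at $z$, and sum over $z$. This proves the exchange rule for $F_D$ in the two regions with a thin rhombus.

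It remains to remove that rhombus. By (7), it affects $F_D$ only through walks from the wall to the wall which use it, and each of these has a single arc there. Replace this arc by a detour through the two adjacent rhombi of the half-plane lattice outside $D_N$. The replacement is injective and changes the weight by a bounded factor. The error is thus bounded by the tail of a convergent sum, and vanishes as $N\to\infty$. The exchange rule follows.

The third step compares neighbours:
$$
f(j)\le Cf(j\pm1).\tag{13}
$$
By symmetry it suffices to treat $j+1$. Consider a walk from triangle $j$ to a far side. If it has a contact with triangle $j+1$, discard the part before that contact. Otherwise the SE side of the rhombus $Q=(j,j+1)$ is unused, so $Q$ holds at most one arc.

If $Q$ holds an arc, discard what precedes it and enter $Q$ from its SE side instead. If it holds none, prefix an arc in $Q$ and a contact at triangle $j$. In each case we obtain a walk from triangle $j+1$. The discarded parts are returns, or become returns on adding one arc, so their total weight is bounded. This gives (13).

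The fourth step makes the sequence constant. Write $f[\ldots\underline d\ldots]$ for the value of $f$ at the underlined angle, and $a^\infty$ for a constant half-sequence. By the exchange rule we may rearrange finitely many angles on either side of the underlined one without changing $f$. By semicontinuity, passing to a limit of such rearrangements cannot decrease $f$.

Let $a$ and $b$ be accumulation points of the angles on the left and on the right. Then, using (13) in the middle,
$$
f[\ldots\underline d\ldots]\le f[a^\infty\underline d\,b^\infty]\le Cf[a^\infty d\,\underline b\,b^\infty]\le Cf[a^\infty\underline b\,b^\infty].
$$
Put $g_m=f[a^\infty\underline b\,a^mb^\infty]$, so that the last term is $Cg_0$. Interchanging the underlined $b$ with its left neighbour gives
$$
g_{m+1}-g_m=f[a^\infty\underline a\,b\,a^mb^\infty]-f[a^\infty b\,\underline a\,a^mb^\infty].
$$
The first term equals $f[a^\infty\underline a\,a^mb^\infty]$ by a finite rearrangement. The second is at most this value, as we see by sending the isolated $b$ to $-\infty$. So $g_m$ is nondecreasing, and
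$$
g_0\le\lim_{m\to\infty}g_m\le f[a^\infty\underline b\,a^\infty]\le Cf[a^\infty\underline a\,b\,a^\infty]\le Cf[a^\infty\underline a\,a^\infty]=0 .
$$

Thus ${\rm Re}\,F_{D_N}(e)$ decreases to zero for every sequence. The space of sequences is compact, so by Dini's theorem the convergence is uniform. The returns to distance at least $N$ weigh at most $C\,{\rm Re}\,F_{D_N}(e)$, by (7). The same bound holds for the crossings of $2N$ or more rows, as they are far exits from boxes containing $D_N$. This proves (11).

We can now locate the transition. Work in a strip of $T$ rows, with the source at a leg of triangle 0. Give the triangles $j>0$ the weights $ty_j^*$, and remove those with $j\le0$. Let $s_k$ be the coefficient of $t^k$ in the weight of the arrivals, each counted with its factor $q_j$. Note that $c\le s_0\le C$.

Multiply (7) by $e^{i\sigma\pi}$ and take the real part. The terms then have the following coefficients:

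- Arrivals have $(1-t)q_j$, by (8).
- Exits through the top have $\cos\sigma(\pi\pm\gamma)\in[0,1]$, where $\gamma\in[\pi/6,\pi/3]$.
- Exits through ports to the left of the source have $\cos\sigma(2\pi\pm\gamma)\in[-1,0)$.
- If the source is the left leg, exits through the right leg of triangle 0 have a positive coefficient.

For $k\ge1$, the coefficient of $t^k$ shows that $s_{k-1}-s_k$ is the sum of the exit terms with $k$ contacts.

Cut each exit at its last contact, as in [5]. The top exits then weigh at most $C\eta(T)s_{k-1}$. A walk which exits on the left must make its contacts from left to right, since otherwise it is trapped beneath itself. Its last contact is therefore at some $j\ge k$, and such walks weigh at most $C\eta(k)s_{k-1}$. Hence
$$
1-C\eta(T)\le\frac{s_k}{s_{k-1}}\le1+C\eta(k).\tag{14}
$$
The upper bound holds for either leg as source, and the lower bound for the right leg.

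Let $t>1$, and fix $T$ so that $r=1-C\eta(T)$ satisfies $tr>1$. Write $s_k(x)$ for the same sum with the factor $x^{|\omega|}$. By (10), $s_k(x_1)\le M^{k+1}$ for some $M$. For $x=x_1^{-\xi}$ with $\xi>0$, Hölder's inequality gives
$$s_k^{1+\xi}\le s_k(x)\,s_k(x_1)^\xi .$$
So $t^ks_k(x)$ is at least a constant times $(tr^{1+\xi}M^{-\xi})^k$, which diverges for small $\xi$. The chain is therefore adsorbed for all $t>1$. Letting $T\to\infty$ in (14) also shows that the returns have infinite weight at $t=1$.

Now let $t<1$. By (14), (11) and left–right symmetry, the returns whose contacts proceed in one direction have total weight at most some $S(t)<\infty$, uniformly in the sequence and the port.

A general return visits triangles $j_0,\dots,j_{k+1}$, joined by $k+1$ contact-free excursions. If its direction reverses at $j_i$, the two excursions meeting there are nested. If the later one is outermost, it encloses $j_0,\dots,j_{i-1}$. Otherwise the earlier one encloses $j_{i+1},\dots,j_{k+1}$. So one of the two spans a distance greater than $\min(i,k+1-i)$.

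Remove the first $m$ excursions, the last $m$, and all those spanning more than $m$. What remains consists of monotone stretches. The weight of all returns is thus at most
$$C^{2m}\sum_{n\ge0}[C(1+S)]^{n+1}\,\eta(m)^n,$$
which is finite for large $m$.

Cutting an arbitrary walk at its last contact now gives
$$
\chi_j(x,t)\le C(t)\sup_i\chi_i(x,0),\qquad t<1,\ x\le1 ,\tag{15}
$$
and this is finite for $x<1$ by (9). Finally, $\chi_j(x,1)\le\chi_j(\sqrt x,\sqrt x)$, because a walk has no more contacts than arcs. This completes the proof of (A).

For (B), put the source at the chosen side in row $T$, and give all triangles the weights $ty_j^*$. Divide (7) by $e^{i\sigma\psi_*}$ and take the real part. Arrivals again have coefficient $(1-t)q_j$. The only exits are through the top, with coefficients in $[0,1]$.

Thus $b_{k-1}-b_k$ lies between zero and the weight of the top exits with $k$ contacts. Cutting at the last contact bounds this weight by $C\eta(T)b_{k-1}$, which proves (4). The geometric law follows by dominated convergence.

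For (C), let the angles have period $p$. Let $E_h$ be the weight of the contact-free crossings of $h$ rows from the $2p$ ports of one period. We first show, by the argument of [7], that
$$
\sum_hE_h=\infty .\tag{16}
$$
Take the real part of (7) in a strip with $y_j=0$, and sum over these ports. The contribution of the crossings lies between $E_h\cos\lambda$ and $E_h$. It decreases with $h$, and tends to zero by (11). Consequently $E_h\le CE_T$ for $h\ge T$, and $E_T\cos\lambda$ is at most the weight of the wall-to-wall walks which rise above row $T$.

Cut such a walk in its highest row $h$. This gives two crossings, and periodicity bounds their combined weight by $CE_h^2$. So
$$E_T\le C\sum_{h>T}E_h^2\le CE_T\sum_{h>T}E_h$$
for every $T$. This forces (16), and with it $\chi(1,0)=\infty$.

We next use a renewal decomposition in the manner of Kesten [17]. The translation $(i,j)\to(i-p,j+p)$ preserves the angles and carries row 0 to row $2p$. Say that a walk *renews* at one of the rows $2p,4p,\ldots$ if it has exactly one arc in that row, and this arc goes from a lower side to an upper side. Beyond a renewal, the walk is a translate of a contact-free walk from a port.

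Index the ports modulo the period, and set $t=1$. Let the vector $h_k(x)$ count the walks with $k$ contacts. Let $r_k(x)$ count those among them with no renewal, and let the matrix $I_k(x)$ count those which end at their first renewal. Then
$$
h_k=I_kh_0+r_k .\tag{17}
$$

The matrix $I_0(x)$ is irreducible, and by (9) its spectral radius is below 1 for $x<1$. So $I_0(1)$ is finite, with spectral radius at most 1. The radius equals 1, because $\sum_mI_0(1)^m$ counts crossings and diverges by (16) and the bound $E_h\le CE_T$. Let $\zeta$ be the normalised positive right eigenvector of $I_0(1)$.

Suppose that $g=Ig+r$ with $g,r\ge0$ and $g\neq0$, where the matrix $I$ tends to $I_0(1)$. Pairing with the left Perron vector of $I$ shows that $|r|=o(|g|)$, and hence $g/|g|\to\zeta$. We use this observation twice.

First set $x=1$, and weight a piece which rises through $2p\ell$ rows by $z^\ell$, with $z<1$. Denote the resulting matrices by $\tilde I_k(z)$, and take $g=(1-\tilde I_0)^{-1}\mathbf 1$. Let $q$ be the vector of the factors $q_j$.

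Then $q^{\mathsf T}\tilde I_kg$ is the generating function in $z$ of the walks with $k$ contacts which end at a renewal. By (4), the ratio of its coefficients to those for $k=0$ tends to 1 as $\ell\to\infty$. The series for $k=0$ diverges at $z=1$. Letting $z\uparrow1$, we obtain the sum rule
$$
q^{\mathsf T}I_k(1)\,\zeta=q^{\mathsf T}\zeta\qquad\text{for every }k .\tag{18}
$$

Second, take $g=h_0(x)$ and let $x\uparrow1$. This gives $|r_0|=o(|h_0|)$ and $h_0/|h_0|\to\zeta$.

To bound $r_k$ for $k\ge1$, raise a walk it counts by $2p$ rows, and prefix a fixed upward path from the wall. Its contacts become ordinary arcs in row $2p$, so the new walk has neither contacts nor renewals. Hence $|r_k|\le C_p^{k+1}|r_0|$ for $x\ge1/2$, with $C_p$ depending only on the period.

Equations (17) and (18) now give
$$\frac{q^{\mathsf T}h_k}{q^{\mathsf T}h_0}\to1\qquad\text{for each }k .$$
By (15) these ratios are at most $C(t')\,t'^{-k}$, up to a constant factor, for any $t'<1$. Dominated convergence yields (5) and the geometric law.

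The renewal argument is unaffected if arcs are given lengths 1 or 2 according to their shape, or if the free end may lie inside a rhombus. So (6) holds with the usual honeycomb conventions. As a check, its coefficient at small $\kappa$ is $2-\sqrt2=2x_c^2$. This is the weight of the two ways of leaving the first layer at once, after which the walk is a half-plane walk with $\kappa=1$.

Equation (5) shows that the singularity of the surface susceptibility is the same along the entire ordinary line. It also shows that $\chi(x,1)/\chi(x,0)$ diverges, so the special point has a different singularity. We have not proved the exponents of the special point, and in particular not the crossover exponent $\phi=\frac12$ of [2].

If the usual crossover scaling form is assumed, the simple pole in (5) implies $\gamma_1^{\rm sp}-\gamma_1^{\rm o}=\phi$. The predicted values $\frac{93}{64}$, $\frac{61}{64}$ and $\frac12$ satisfy this relation. Turning it into a theorem would require control of the ratios $b_k/b_0$ for $k$ growing with $T$, beyond what (4) provides.

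**References**

[1] J. M. Hammersley, G. M. Torrie and S. G. Whittington, J. Phys. A **15**, 539 (1982).

[2] M. T. Batchelor and C. M. Yung, Phys. Rev. Lett. **74**, 2026 (1995).

[3] C. M. Yung and M. T. Batchelor, Nucl. Phys. B **435**, 430 (1995).

[4] M. T. Batchelor, D. Bennett-Wood and A. L. Owczarek, Eur. Phys. J. B **5**, 139 (1998).

[5] N. R. Beaton, M. Bousquet-Mélou, J. de Gier, H. Duminil-Copin and A. J. Guttmann, Commun. Math. Phys. **326**, 727 (2014).

[6] N. R. Beaton, J. Phys. A **47**, 075003 (2014).

[7] H. Duminil-Copin and S. Smirnov, Ann. Math. **175**, 1653 (2012).

[8] A. Glazman and I. Manolescu, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2281 (2020); arXiv:1708.00395.

[9] B. Nienhuis, Int. J. Mod. Phys. B **4**, 929 (1990).

[10] D. Krachun and C. Panagiotis, Ann. Probab. **54**, 1109 (2026).

[11] OpenAI, *Critical strip-crossing mass on the honeycomb lattice*, preprint, github.com/openai/math (2026).

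[12] Y. Ikhlef, J. Phys. A **45**, 265001 (2012).

[13] J. de Gier, A. Lee and J. Rasmussen, J. Stat. Mech. P02029 (2013).

[14] A. Glazman, Electron. Commun. Probab. **20**, no. 86 (2015), Lemma 3.1; arXiv:1402.5376.

[15] Y. Ikhlef and J. Cardy, J. Phys. A **42**, 102001 (2009).

[16] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[17] H. Kesten, J. Math. Phys. **4**, 960 (1963).
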